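\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bw}{\bar w}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{claim}{Claim}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title[The two-point function for arbitrary face degrees]{On the two-point function of planar hypermaps with arbitrary face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the distance-dependent two-point function of planar hypermaps for arbitrary weights on dark and light faces, with no bound on their degrees. It is a ratio of Fredholm determinants with an explicit kernel, in which the distance enters only as a cutoff. When the weights have rational generating functions, the determinants reduce to a fixed size. This gives closed formulas for $p$-hypermaps and $p$-constellations counted by dark and light faces, for every $p$, and for general hypermaps with three parameters. It also proves a conjecture of Bouttier, Fusy and Guitter. Finally, we obtain the continuum two-point function of bipartite maps with large faces, for every stable index.
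\end{abstract}

\maketitle

\section{Introduction}

The two-point function of a family of planar maps counts the maps with two marked points at a given distance. It is one of the few metric quantities that can be computed exactly at the discrete level. The first discrete formulas were found in \cite{GEOD,DF} from recursion equations for trees. For ordinary maps they were explained in \cite{BG12} through continued fractions: the two-point function is a ratio of Hankel determinants, which reduce to a fixed size when face degrees are bounded. For hypermaps, where distances are measured along oriented edges, this approach was extended to Eulerian triangulations in \cite{AB12}. Berg\`ere, Eynard, Guitter and Oukassi \cite{BEGO} then solved the case where dark and light faces both have bounded degrees. Their determinants are indexed by the double points of an algebraic curve, whose number grows with the bounds.

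Less is known for unbounded degrees. Extending a bijection of Ambj\o rn and Budd \cite{AmBudd}, Bouttier, Fusy and Guitter \cite{BFG} gave closed formulas for general maps, bipartite maps and general hypermaps with two parameters, and for $3$-hypermaps and $3$-constellations with one. They asked for the extension to $p$-hypermaps and $p$-constellations with two parameters, and conjectured the form of the answer for $p$-constellations with one. Unbounded degrees also occur in maps with large faces \cite{LGM,CMR}, whose continuum two-point function is raised as an open problem in \cite[Chapter~1]{HDR}. Its value at the critical point, where it is a pure power of the distance, was computed by Curien, Miermont and Riera \cite[Section~5]{CMR}.

Here we treat arbitrary weights on faces of both colours. Theorem~\ref{theo:main} writes the two-point function as
\[
R_i=R\,\frac{\tau_i\,\tau_{i+2}}{\tau_{i+1}^2},\qquad \tau_i=\det(\delta_{mn}+K_{mn})_{m,n\ge i},
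\]
where the kernel $K$ is explicit and does not depend on $i$. Theorem~\ref{theo:rat} reduces $\tau_i$ to a determinant of fixed size whenever the weights have rational generating functions. This class contains both the bounded degrees of \cite{BEGO} and all the families of \cite{BFG}, and we deduce the extension and the conjecture just mentioned. Theorem~\ref{theo:stable} gives the full scaling function for bipartite maps with large faces.

The method borrows from several sources. We start from the mobile equations of \cite{BDG04}, and from the observation in \cite{BEGO} that they involve two matrices with a commutator of rank one. The mixed moments of such a pair obey an exponential formula, which goes back to Pincus and to Helton and Howe in operator theory (see \cite{GP}). The same formula counts hypermaps with a Dobrushin boundary \cite{AB25}, see also \cite[Chapter~8]{Eynard}. Our main step is an explicit inversion of the moment matrix. The inverse is a formal analogue of the interior exponential transform of \cite{GP}. The passage from an inverse to a Fredholm determinant then follows the pattern of the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO,Bot}. For ordinary maps the moment matrix is Toeplitz minus Hankel, and this last step is an identity of Basor and Ehrhardt \cite{BE}.

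Section~\ref{sec:gen} recalls the recursion equations (Section~\ref{sec:def}), derives the general formula from two claims (Section~\ref{sec:main}) and proves these claims (Section~\ref{sec:proofs}). Section~\ref{sec:rat} deals with rational weights, first in general (Section~\ref{sec:fixed}), then for $p$-hypermaps (Section~\ref{sec:phyp}), $p$-constellations (Section~\ref{sec:pcon}) and general hypermaps (Section~\ref{sec:ghyp}). Section~\ref{sec:stable} is devoted to maps with large faces, and Section~\ref{sec:conc} lists what remains open.

\section{The determinantal formula}\label{sec:gen}

\subsection{Hypermaps and their recursion equations: definitions}\label{sec:def}

A \emph{hypermap} is a planar map whose faces are properly coloured dark and light. Each edge is oriented with its dark face on the right, and distances are lengths of shortest directed paths. We consider hypermaps with a pointed vertex and a root edge. The root edge has \emph{type} $(j,k)$ if its origin and its endpoint are at distances $j$ and $k$ from the pointed vertex. A light face of degree $k$ has weight $g_k$, and a dark one has weight $\tilde g_k$. For $i\ge1$, the \emph{two-point function} $R_i$ is $1$ plus the generating function of the hypermaps whose root edge has type $(j-1,j)$ for some $j\le i$.

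We take $g_k=\gamma_k\eps^k$ and $\tilde g_k=\tilde\gamma_k\eps^k$, where $\eps$ is a formal variable. The $\gamma_k,\tilde\gamma_k$ are arbitrary elements of a field $\KK$ of characteristic zero, for instance independent indeterminates. A weight per vertex would be redundant, by Euler's relation.

Matrices are indexed by $i,j\ge0$ unless stated otherwise, and $S_{ij}=\delta_{j,i+1}$. We write $[M]_{\le0}$ for the part of a matrix $M$ with $j-i\le0$, and likewise for other inequalities. For a Laurent series, the same brackets restrict the exponent. Our only combinatorial input is the following consequence of the mobile bijection \cite{BDG04}, in the form given in \cite[Section~2]{BEGO}. The system
\begin{equation}\label{eq:PQ}
Q=S+\Big[\sum_{k\ge1}g_kP^{k-1}\Big]_{\le0},\qquad
P=S^{\mathsf T}+\Big[\sum_{k\ge1}\tilde g_kQ^{k-1}\Big]_{\ge-1}
\end{equation}
determines $P$ and $Q$ order by order in $\eps$, and $P_{i,i-1}=R_i$. Moreover, for $j\le i$, the product $Q_{ij}P_{ji}$ counts the hypermaps whose root edge has type $(i-m,j-m)$ for some $m\ge0$.

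As noted in \cite{BEGO}, we have
\begin{equation}\label{eq:comm}
QP-PQ=E,\qquad E_{ij}=\delta_{i0}\delta_{j0}.
\end{equation}
Indeed this commutator equals $[Q-\sum g_kP^{k-1},P]$, which is upper triangular. It also equals $[Q,P-\sum\tilde g_kQ^{k-1}]$, which is lower triangular with diagonal $[S,S^{\mathsf T}]=E$.

Call a matrix \emph{tame} if it differs in finitely many entries from a banded Toeplitz matrix $(m_{j-i})$, and call $\sum_k m_ku^k$ its \emph{symbol}. Tame matrices form an algebra, on which the symbol is multiplicative. A power series of matrices is tame if its coefficients are. Iterating \eqref{eq:PQ} shows that $Q$ and $P$ are tame. Their symbols $x,y\in\KK[u,u^{-1}][[\eps]]$ are determined by the distance-independent equations
\begin{equation}\label{eq:xy}
x(u)=u+\Big[\sum_{k\ge1}g_k\,y(u)^{k-1}\Big]_{\le0},\qquad
y(u)=\frac1u+\Big[\sum_{k\ge1}\tilde g_k\,x(u)^{k-1}\Big]_{\ge-1}.
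\end{equation}
We put $R=[u^{-1}]y(u)=\lim_{i\to\infty}R_i$.

\subsection{The two-point function for arbitrary weights}\label{sec:main}

Introduce the divided differences
\begin{equation}\label{eq:XY}
\begin{split}
X(u,v)&=\frac{x(u)-x(v)}{u-v}=\exp\Big(-\sum_{j,k\ge1}A_{jk}u^{-j}v^{-k}\Big),\\
Y(u,v)&=\frac{y(u)-y(v)}{R\,(u^{-1}-v^{-1})}=\exp\Big(-\sum_{j,k\ge1}B_{jk}u^{j}v^{k}\Big).
\end{split}
\end{equation}
These identities define the Grunsky coefficients $A_{jk},B_{jk}$ of $x$ and $y$. Set $C_{jl}=\sum_{k\ge1}kA_{jk}B_{kl}$ and
\begin{equation}\label{eq:Omega}
\Omega(u,v)=\frac{X(u,u)\,Y(v,v)}{X(u,v)\,Y(u,v)}\,
\exp\bigg(\sum_{j,l\ge1}C_{jl}\,\frac{v^l}{u^j}\Big(1-\Big(\frac uv\Big)^{\min(j,l)}\Big)\bigg).
\end{equation}
At each order in $\eps$ this is a Laurent polynomial, and $\Omega(u,u)=1$. Hence the matrix
\begin{equation}\label{eq:K}
K_{mn}=[u^mv^{-n}]\ \frac{u}{v-u}\,\big(\Omega(u,v)-1\big),\qquad m,n\ge1,
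\end{equation}
has finitely many nonzero entries at each order. It vanishes at $\eps=0$. The determinants below are therefore well-defined invertible power series.

\begin{theo}\label{theo:main}
For arbitrary weights $g_k,\tilde g_k$ and all $i\ge1$,
\begin{equation}\label{eq:main}
R_i=R\,\frac{\tau_i\,\tau_{i+2}}{\tau_{i+1}^2},\qquad\text{where}\quad \tau_i=\det(\delta_{mn}+K_{mn})_{m,n\ge i}.
\end{equation}
\end{theo}

The theorem rests on two claims about the matrix $H$ defined by
\begin{equation}\label{eq:H}
\begin{split}
F(u,v)&=\exp\Big(-\sum_{j,l\ge1}C_{jl}u^{-j}v^l\Big),\\
H(u,v)&=\frac{F(u,v)}{1-v/u}=\sum_{m,n\ge0}H_{mn}u^{-m}v^n.
\end{split}
\end{equation}
Let $h_n=\det(H_{jk})_{0\le j,k<n}$. Since $H_{0n}=H_{n0}=\delta_{n0}$, we may drop the index $0$ in this determinant. We identify column $n$ of $H$ with the series $\sum_mH_{mn}u^{-m}$.

\begin{claim}\label{claim:minors}
For $i\ge1$ we have $R_i=R\,h_ih_{i+2}/h_{i+1}^2$. Moreover, there is a unique linear combination $L_n(u)=u^{-n}+O(u^{-n-1})$ of the columns $0,\dots,n$ of $H$, and
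\begin{equation}\label{eq:QL}
x(u)L_{k+1}(u)=L_k(u)+\sum_{j\ge k}Q_{jk}\,L_{j+1}(u),\qquad k\ge0.
\end{equation}
\end{claim}

\begin{claim}\label{claim:inverse}
Let $G_{mn}=[u^mv^{-n}]G(u,v)$ for $m,n\ge1$, where
\begin{equation}\label{eq:G}
G(u,v)=\frac{X(u,u)\,Y(v,v)}{X(u,v)\,Y(u,v)\,F(u,v)}\ \sum_{k\ge1}\Big(\frac uv\Big)^k .
\end{equation}
Then $(G_{mn})$ is the inverse of the transpose of $(H_{mn})_{m,n\ge1}$.
\end{claim}

Both claims are proved in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Write $F(u,u)=\kappa\,\Delta_-(u)\Delta_+(u)$, where $\log\kappa$, $\log\Delta_-$ and $\log\Delta_+$ collect the zero, negative and positive powers of $u$ in $\log F(u,u)$. The exponential in \eqref{eq:Omega} is $\kappa\,\Delta_-(u)\Delta_+(v)/F(u,v)$, so that
\[
\delta_{mn}+K_{mn}=[u^mv^{-n}]\ \kappa\,\Delta_-(u)\Delta_+(v)\,G(u,v).
\]
In other words $I+K=\kappa\,T_1GT_2$, with $T_1$ upper and $T_2$ lower unitriangular. By Claim~\ref{claim:inverse}, the minor of $(I+K)^{-1}$ on the indices $1,\dots,n-1$ is $\kappa^{1-n}h_n$. Jacobi's identity for complementary minors applies, because $K$ has finite support modulo any power of $\eps$. It gives
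\begin{equation}\label{eq:tauh}
\tau_n=\tau_1\,\kappa^{1-n}h_n,\qquad n\ge1,
\end{equation}
and we conclude by Claim~\ref{claim:minors}.
\end{proof}

\begin{rmk}\label{rmk:types}
Equation \eqref{eq:QL} is a triangular system for the entries of $Q$, and \eqref{eq:PQ} then gives $P$. The generating functions for all other types of root edge thus follow from the same matrix $H$.
\end{rmk}

\subsection{Proofs of the claims}\label{sec:proofs}

\subsubsection{Proof of Claim~\ref{claim:minors}}
For Laurent polynomials $a=\sum a_ks^k$ and $b=\sum b_ks^k$, put
\[
\langle a,b\rangle=\sum_{k\in\mathbb Z}k\,a_kb_{-k}=-[s^0]\big(a\,s\partial_sb\big).
\]
The commutator of two tame matrices with symbols $a$ and $b$ has finite support and trace $\langle a,b\rangle$. Indeed, finitely supported matrices do not affect this trace, and $\Tr[S^k,(S^{\mathsf T})^l]=k\,\delta_{kl}$.

Let $\xi,\eta$ be formal variables, $\mathsf A=I-\xi Q$ and $\mathsf B=I-\eta P$. By \eqref{eq:comm}, the matrix $\mathsf C=\mathsf A^{-1}\mathsf B^{-1}\mathsf A\mathsf B$ equals $I+\xi\eta\,\mathsf A^{-1}\mathsf B^{-1}E$, so that $\det\mathsf C=1+\xi\eta\,(\mathsf A^{-1}\mathsf B^{-1})_{00}$. With $\mathsf D=\partial_\xi\log\mathsf A$, which commutes with $\mathsf A$, we have
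\[
(\partial_\xi\mathsf C)\,\mathsf C^{-1}=\mathsf A^{-1}\,[\mathsf B^{-1}\mathsf D,\mathsf B]\,\mathsf A .
\]
Take the trace, use $\langle a/b,b\rangle=\langle a,\log b\rangle$, and integrate in $\xi$. This yields the exponential formula
\begin{equation}\label{eq:exp}
1+\xi\eta\,(\mathsf A^{-1}\mathsf B^{-1})_{00}=\exp\big\langle\log(1-\xi x(s)),\ \log(1-\eta y(s))\big\rangle .
\end{equation}

Now substitute $\xi=1/x(u)$ and $\eta=1/y(v)$. These are power series in $1/u$ and in $v$, with leading terms $1/u$ and $v/R$. By \eqref{eq:XY},
\[
1-\xi x(s)=\frac{u}{x(u)}\Big(1-\frac su\Big)X(u,s),\qquad
1-\eta y(s)=\frac{R}{v\,y(v)}\Big(1-\frac vs\Big)Y(v,s).
\]
In the bracket of \eqref{eq:exp}, the terms $k>0$ add up to $-\log(1-v/u)$. The terms $k<0$ add up to
\begin{equation}\label{eq:Fbracket}
\big\langle\log X(u,s),\log Y(v,s)\big\rangle=\log F(u,v).
\end{equation}
Thus \eqref{eq:exp} reads $H(u,v)=\sum_{n\ge0}L_n(u)M_n(v)$, where $L_0=M_0=1$ and
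\[
L_{k+1}=\xi\,(\mathsf A^{-1})_{0k},\qquad M_{k+1}=\eta\,(\mathsf B^{-1})_{k0}.
\]
The matrix $Q$ vanishes above its superdiagonal, whose entries are $1$, so $L_n=u^{-n}+O(u^{-n-1})$. Similarly $M_n=R_1\cdots R_{n-1}(v/R)^n+O(v^{n+1})$. We have therefore found a Gauss decomposition of $H$. It identifies $L_n$ with the series in the claim, and gives $h_{n+1}/h_n=R_1\cdots R_{n-1}/R^n$ for $n\ge1$. The formula for $R_i$ follows. Finally, \eqref{eq:QL} is the entry $(0,k)$ of the identity $\xi\mathsf A^{-1}(x(u)-Q)=I$. \qed

\subsubsection{Proof of Claim~\ref{claim:inverse}}
The key point is that $Z(u,v)=Y(u,v)F(u,v)$ depends on $u$ only through $x(u)$. Define the Faber polynomials $\Phi_k$ by
\[
\log\frac{x(s)-\mathsf x}{s}=-\sum_{k\ge1}\frac{\Phi_k(\mathsf x)}{k}\,s^{-k}.
\]
For $\mathsf x=x(u)$ the left side is $\log(1-u/s)+\log X(u,s)$. Hence $\Phi_k(x(u))=u^k+k\sum_jA_{jk}u^{-j}$, and
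\begin{equation}\label{eq:Z}
Z(u,v)=\exp\Big(-\sum_{k,l\ge1}B_{kl}\,\Phi_k(x(u))\,v^l\Big).
\end{equation}

We compute $J=[u^0]\,H(u,w)G(u,v)$ in the ring $\KK[u,u^{-1}]((v^{-1}))[[w,\eps]]$, where
\[
G(u,v)=\frac{u\,x'(u)\,Y(v,v)}{(x(v)-x(u))\,Z(u,v)} .
\]
Splitting $y(w)-y(v)$ as $(y(w)-y(u))+(y(u)-y(v))$ gives
\[
\Big(1-\frac wv\Big)Y(v,w)=\Big(1-\frac wu\Big)Y(u,w)+\frac wu\Big(1-\frac uv\Big)Y(u,v).
\]
Multiplying by $H(u,w)G(u,v)/Y(v,v)$, we get
\[
\Big(1-\frac wv\Big)\frac{Y(v,w)}{Y(v,v)}\,J
=[u^0]\frac{u\,x'(u)\,Z(u,w)}{(x(v)-x(u))\,Z(u,v)}
+\frac wv\,[u^0]\frac{X(u,u)\,H(u,w)}{X(u,v)\,F(u,v)} .
\]
By \eqref{eq:Z}, the first fraction on the right is a formally convergent combination of the series $u\,x'(u)x(u)^k$, $k\ge0$, with coefficients independent of $u$. None of these series has a constant term. The second fraction is a power series in $1/u$ with constant term $1$. Therefore
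\[
J=\frac{Y(v,v)}{Y(v,w)}\sum_{k\ge1}\Big(\frac wv\Big)^k .
\]
For $n\ge1$, the series $\varphi(v)=v^nY(v,v)/Y(v,w)$ has only positive powers of $v$. Hence $[v^{-n}]J=\sum_{k\ge1}w^k[v^k]\varphi=\varphi(w)=w^n$. Extracting the coefficient of $w^j$ for $j\ge1$, and recalling that $H_{0j}=0$, we obtain $\sum_{m\ge1}H_{mj}G_{mn}=\delta_{jn}$. Both matrices are tame and equal to $I$ at $\eps=0$, so the inverse is two-sided. \qed

\section{Two-point functions for rational weights}\label{sec:rat}

In this section $\sum_k\gamma_ks^{k-1}$ and $\sum_k\tilde\gamma_ks^{k-1}$ are rational functions. We assume that they are quotients of polynomials of degrees at most $d\ge1$ and $\tilde d\ge1$ respectively. For two sequences, the sign $\doteq$ means equality up to a factor $c_0c_1^n$ with $c_0c_1\ne0$. Such a factor cancels in \eqref{eq:main}.

\subsection{Determinants of fixed size}\label{sec:fixed}

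\begin{claim}\label{claim:rat}
There are polynomials $\sigma(u)$ in $1/u$ and $\omega(u)$ in $u$, with constant term $1$ and equal to $1$ at $\eps=0$, with the following properties. Both $\sigma$ and $\sigma\cdot(x-u)$ are polynomials of degree at most $d$ in $1/u$. Both $\omega$ and $\omega\cdot(y-R/u)$ are polynomials of degree at most $\tilde d$ in $u$.
\end{claim}

\begin{proof}
Write $\sum g_ky(u)^{k-1}=f_1/f_2$, where $f_1,f_2$ contain no power below $u^{-d}$ and $f_2=1+O(\eps)$. Put $e=\exp[\log f_2]_{\ge0}$ and $\sigma=\exp[\log f_2]_{<0}$. In the identities
\[
\sigma=f_2/e,\qquad \sigma\cdot(x-u)=f_1/e-\sigma\,[f_1/f_2]_{>0},
\]
the left sides contain no positive power, and the right sides no power below $u^{-d}$. The argument for $y-R/u=[\sum\tilde g_kx^{k-1}]_{\ge0}$ is symmetric.
\end{proof}

So $x$ and $y$ are rational functions of $u$. A \emph{double point} is a pair $w\ne\bw$ of nonzero elements of the algebraic closure of $\KK((\eps))$, not zeros of $\sigma\omega$, such that $x(w)=x(\bw)$ and $y(w)=y(\bw)$. We set $N=d\tilde d$, except when $\sigma=\omega=1$, in which case $N=d\tilde d-1$.

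\begin{theo}\label{theo:rat}
For rational weights, the following holds for $n\ge1$.
\begin{enumerate}
\item[(i)] Up to a factor $c_0c_1^n$, the series $\tau_n$ is a determinant of size $d\tilde d$ whose entries satisfy linear recurrences in $n$ with constant coefficients.
\item[(ii)] If $(w_a,\bw_a)_{1\le a\le N}$ are $N\ge1$ double points with $2N$ distinct coordinates, then
\begin{equation}\label{eq:Theta}
\tau_n\doteq\Theta_n=\det_{1\le a,b\le N}\Big(c(w_a)\,w_a^{1-n-b}-c(\bw_a)\,\bw_a^{1-n-b}\Big),
\qquad c(u)=\frac{\omega(u)}{\sigma(u)^{\tilde d}} .
\end{equation}
\end{enumerate}
\end{theo}

For bounded degrees we have $c=1$, which is the situation solved in \cite{BEGO}.

\begin{proof}
By Claim~\ref{claim:rat}, $\hat X(u,s)=\sigma(u)\sigma(s)X(u,s)$ is a polynomial of degree at most $d$ in each of $1/u$ and $1/s$. Likewise $\hat Y(v,s)=\omega(v)\omega(s)Y(v,s)$ has degree at most $\tilde d$ in each of $v$ and $s$. Factor them as
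\[
\hat X(u,s)=\sigma(u)\prod_{i=1}^{d}(1-\nu_i/s),\qquad
\hat Y(v,s)=\omega(v)\prod_{j=1}^{\tilde d}(1-\mu_js),
\]
with $\nu_i$ algebraic in $u$ and $\mu_j$ algebraic in $v$, possibly zero. Their resultant
\begin{equation}\label{eq:res}
\cF(u,v)=\sigma(u)^{\tilde d}\,\omega(v)^d\prod_{i,j}(1-\nu_i\mu_j)=\omega(v)^d\prod_j\hat X(u,1/\mu_j)
\end{equation}
is a polynomial of degree at most $d\tilde d$ in each of $1/u$ and $v$, equal to $1$ at $\eps=0$.

We have $\langle\log(1-\nu/s),\log(1-\mu s)\rangle=\log(1-\nu\mu)$. By \eqref{eq:Fbracket} and bilinearity, $F/\cF$ is thus an invertible series in $1/u$ times an invertible series in $v$. Such factors act by triangular Toeplitz matrices. Let $\cH$ be the matrix of coefficients of $\cH(u,v)=\cF(u,v)/(1-v/u)$. Then \eqref{eq:tauh} gives
\[
\tau_n\doteq\hat h_n=\det(\cH_{jk})_{0\le j,k<n}.
\]

(i) As in Claim~\ref{claim:rat}, factor $\cF(u,u)=\hat\kappa\,\delta_-(u)\delta_+(u)$, where $\delta_\pm$ are polynomials in $u^{\pm1}$ of degree at most $d\tilde d$ with constant term $1$. The polynomial $\cF(u,v)-\hat\kappa\,\delta_-(u)\delta_+(v)$ is divisible by $1-v/u$, and the quotient has degree less than $d\tilde d$ in each variable. The coefficients of $\cH(u,v)/(\hat\kappa\,\delta_-(u)\delta_+(v))$ therefore have the form $\delta_{jk}+\sum_{a=1}^{d\tilde d}e_a(j)e'_a(k)$, with linearly recurrent sequences $e_a,e'_a$. Hence
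\[
\hat h_n=\hat\kappa^{\,n}\det_{1\le a,b\le d\tilde d}\Big(\delta_{ab}+\sum_{j<n}e'_a(j)e_b(j)\Big).
\]

(ii) Each factor $\hat X(u,1/\mu_j)$ in \eqref{eq:res} is $\sigma(u)/(1-\mu_ju)$ times an affine function of $x(u)$, whose coefficients depend on $v$ only. Moreover
\[
\Big(1-\frac vu\Big)\prod_j(1-\mu_ju)=\Big(1-\frac vu\Big)\omega(u)Y(u,v)=\frac vR\,\omega(u)\big(y(v)-y(u)\big).
\]
Thus $c(u)\cH(u,v)$ is a polynomial in $x(u)$ divided by $y(v)-y(u)$. It takes the same value at $u=w_a$ and $u=\bw_a$. Expanding in $v$, we get
\begin{equation}\label{eq:LH}
\Lambda\cH=0,\qquad \Lambda_{am}=c(w_a)\,w_a^{-m}-c(\bw_a)\,\bw_a^{-m}.
\end{equation}

Suppose first that $N=d\tilde d$. Column $k$ of $\cH$ vanishes below row $k+N$, and its entry in that row is $\theta=[u^{-N}]\cF(u,u)$. The nonzero Laurent polynomial $\cF(u,u)$ has its exponents in $[-N,N]$. It vanishes at $u=w_a$, because $\hat X(w_a,s)$ and $\hat Y(w_a,s)$ share the root $s=\bw_a$, and likewise at $u=\bw_a$. These $2N$ zeros force $\theta\ne0$.

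Now form two square matrices of size $n+N$, truncating the columns of $\cH$ and the rows of $\Lambda$ to this length. The columns of $W$ are the first $N$ unit vectors, followed by the first $n$ columns of $\cH$. The rows of $V$ are those of $\Lambda$, followed by the first $n$ unit vectors. Then $\det W=\theta^n$ and $\det V=(-1)^{nN}\Theta_n$. By \eqref{eq:LH}, $VW$ is block triangular, and
\[
(-1)^{nN}\theta^n\,\Theta_n=\Theta_0\,\hat h_n .
\]
It remains to see that $\Theta_0\ne0$. For $n=N$ the truncation of $\Lambda$ has rank $N$, by Vandermonde. So has $\Lambda W$, which consists of the matrix defining $\Theta_0$ followed by zero columns.

Finally let $\sigma=\omega=1$. Then $\cF=F$, and $F-1$ is divisible by $v/u$. Every monomial $u^{-j}v^k$ of $\cF$ thus has $|j-k|\le N=d\tilde d-1$. We delete row and column $0$ of $\cH=H$ and repeat the argument, with $\Theta_1$ in place of $\Theta_0$.
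\end{proof}

In the applications we move all powers of $\eps$ to the dark faces. Indeed, replacing $g_k,\tilde g_k$ by $\varrho^kg_k,\varrho^{-k}\tilde g_k$ does not change $R_i$, and replaces $x(u),y(u)$ by $\varrho\,x(u/\varrho)$, $y(u/\varrho)/\varrho$. Formula \eqref{eq:Theta} is unaffected by this rescaling.

\subsection{The two-point function of $p$-hypermaps with two parameters}\label{sec:phyp}

Fix $p\ge2$. A \emph{$p$-hypermap} has all its dark faces of degree $p$. We give a weight $t$ to each dark face and $z$ to each light face. Define $T,U,R$ and a polynomial $\Pi(u)$ by
\begin{equation}\label{eq:phyp}
\begin{gathered}
x(u)=u+\frac{T}{1-U/u},\qquad \Pi(u)=[x(u)^{p-1}]_{\ge0},\qquad R=1+t\,[u^{-1}]x(u)^{p-1},\\
U=R+t\,U\,\Pi(U),\qquad T=z+t\,T\big(\Pi(U)+U\,\Pi'(U)\big).
\end{gathered}
\end{equation}
Here $x(u)$ is expanded in powers of $1/u$, and $T,U,R$ are power series in $t$.

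\begin{coro}\label{coro:phyp}
The system
\begin{equation}\label{eq:phypdp}
(w-U)(\bw-U)=TU,\qquad t\,w\bw\,\frac{\Pi(w)-\Pi(\bw)}{w-\bw}=R
\end{equation}
has $p-1$ solutions $(w_a,\bw_a)$ with $\bw_a^{\,p-1}\sim1/t$ as $t\to0$. The two-point function of $p$-hypermaps is
\[
R_i=R\,\frac{v_i\,v_{i+2}}{v_{i+1}^2},\qquad
v_n=\det_{1\le a,b\le p-1}\bigg(\frac{w_a^{\,b-n}}{(w_a-U)^b}-\frac{\bw_a^{\,b-n}}{(\bw_a-U)^b}\bigg).
\]
\end{coro}

\begin{proof}
Here $\sum g_ky^{k-1}=z/(1-y)$, so $d=1$ and $\tilde d=p-1$. Put $y(u)=R/u+t\,\Pi(u)$, which is the second equation of \eqref{eq:xy}. The last two equations of \eqref{eq:phyp} say that $y(U)=1$ and $-TUy'(U)=z$. Hence $1-y(u)=(1-U/u)e(u)$ for a polynomial $e$ with $e(U)=z/T$. It follows that $[z/(1-y)]_{\le0}=T/(1-U/u)$, which is the first equation of \eqref{eq:xy}.

We thus have $\sigma=1-U/u$ and $\omega=1$, and \eqref{eq:phypdp} is the system for double points. Eliminate $w$ and put $\bw=\eta\,t^{-1/(p-1)}$. At $t=0$ we are left with $\eta^{p-1}=1$, whose roots are simple. Hensel's lemma gives $p-1$ solutions. Their coordinates are distinct, since $w_a-U\sim z/\bw_a$. We apply \eqref{eq:Theta}, and use column operations to replace the monomials $u^{1-b}$ by the polynomials $\sigma(u)^{p-1-b}$.
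\end{proof}

For $p=2$, and for $p=3$ with $z=1$, this recovers the expressions of $R_i$ in \cite[Sections~4.1 and~3.3]{BFG}.

\subsection{The two-point function of $p$-constellations with two parameters}\label{sec:pcon}

A \emph{$p$-constellation} is a $p$-hypermap whose light faces have degrees divisible by $p$. The weights $t$ and $z$ keep their meaning.

\subsubsection{Computation}
Now define $T,U,R,\rho$ by
\begin{equation}\label{eq:pcon}
\begin{gathered}
T=z+p\,t\,TU^{p-1},\qquad U=R+t\,U^p,\\
R=1+(p-1)\,t\,TU^{p-1},\qquad \rho=R/(t\,U^p).
\end{gathered}
\end{equation}
Put $\pp=\lambda+\dots+\lambda^{p-1}$ and $\qq=\lambda^{-1}+\dots+\lambda^{1-p}$. An index $a$ on these letters denotes evaluation at $\lambda=\lambda_a$.

\begin{coro}\label{coro:pcon}
The equation
\begin{equation}\label{eq:char}
U(\rho-\pp)(\rho-\qq)=T(1+\rho)\,\pp\qq
\end{equation}
has $p-1$ roots $\lambda_a$ with $\lambda_a^{p-1}\sim t$ as $t\to0$. The two-point function of $p$-constellations is
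\[
R_i=R\,\frac{v_i\,v_{i+p+1}}{v_{i+1}\,v_{i+p}},\qquad
v_n=\det_{1\le a,b\le p-1}\bigg(\qq_a^{\,b-1}-\Big(\frac{\rho-\qq_a}{\rho-\pp_a}\Big)^{p-1}\lambda_a^n\,\pp_a^{\,b-1}\bigg).
\]
\end{coro}

\begin{proof}
Here $\sum g_ky^{k-1}=zy^{p-1}/(1-y^p)$, so $d=p$ and $\tilde d=p-1$. We check that \eqref{eq:xy} is solved by
\[
x(u)=u+\frac{TU^{p-1}u}{u^p-U^p},\qquad y(u)=\frac Ru+t\,u^{p-1}.
\]
The second equation of \eqref{eq:xy} is the formula for $R$. The formula for $U$ says that $y(U)=1$. Hence $zy^{p-1}/(1-y^p)=u\,\varphi(u^p)/(u^p-U^p)$ for a power series $\varphi$, and its nonpositive part is $u\,\varphi(U^p)/(u^p-U^p)$. Comparing residues at $u=U$ gives $\varphi(U^p)=-zU^{p-2}/y'(U)$, which is $TU^{p-1}$ by the formula for $T$.

Thus $c(u)=(1-U^p/u^p)^{1-p}$. For $w=\lambda\bw$, the condition $y(w)=y(\bw)$ reads $\bw^p=\rho\,U^p/\pp$, or equivalently $w^p=\rho\,U^p/\qq$. Given this, $x(w)=x(\bw)$ reads
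\[
(w^p-U^p)(\bw^p-U^p)=TU^{p-1}(U^p+R/t),
\]
which is \eqref{eq:char}. Divide \eqref{eq:char} by $\rho^2$ and put $\lambda=\eta\,t^{1/(p-1)}$. At $t=0$ we get $\eta^{p-1}=1$, whence the roots $\lambda_a$. We have $\bw_a^p\sim1/(t\lambda_a)$ and $w_a^p-U^p\sim z\lambda_a$. If $\zeta$ is a primitive $p$-th root of unity, the pairs $(\zeta^kw_a,\zeta^k\bw_a)$ with $0\le k<p$ are therefore $N=p(p-1)$ double points with distinct coordinates.

In \eqref{eq:Theta}, index the columns by the exponents $m=n+j+p(b-1)$, where $0\le j<p$ and $1\le b<p$. The entry in row $(k,a)$ is $\zeta^{-k(n+j)}\Lambda_{am}$. The matrix is thus the product of $(\zeta^{-k(n+j)})_{k,j}\otimes I_{p-1}$ and a block diagonal matrix. Removing row and column factors from the block $j$ leaves $v_{n+j}$. Hence $\tau_n\doteq v_nv_{n+1}\cdots v_{n+p-1}$, and the ratio \eqref{eq:main} telescopes.
\end{proof}

\subsubsection{Comparison with regular constellations}
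Let $T_i$ be the two-point function of hypermaps with all faces of degree $p+1$, with a weight $t$ per dark face. It was conjectured in \cite[Section~3.4.2]{BFG} that $T_i$ and the two-point function $R_i$ of $p$-constellations at $z=1$ are built from the same sequence. This was checked there for $p=2,3$. Put $\hat\pp=\lambda+\dots+\lambda^p$ and $\hat\qq=\lambda^{-1}+\dots+\lambda^{-p}$.

\begin{coro}\label{coro:conj}
Let $p\ge2$ and $z=1$, so that $T=U=1+p\,t\,T^p$. Then
\[
T_i=T\,\frac{\hat v_i\,\hat v_{i+p+2}}{\hat v_{i+1}\,\hat v_{i+p+1}},\qquad
R_i=R\,\frac{\hat v_{i+1}\,\hat v_{i+p+2}}{\hat v_{i+2}\,\hat v_{i+p+1}},
\]
where $\hat v_n=\det_{1\le a,b\le p-1}(\hat\qq_a^{\,b-1}-\lambda_a^n\,\hat\pp_a^{\,b-1})$.
\end{coro}

\begin{proof}
For $T=U$, equation \eqref{eq:char} becomes $\rho=\pp+\qq+\pp\qq$, that is,
\begin{equation}\label{eq:char1}
\hat\pp\,\hat\qq=1+\rho=1/(t\,T^{p-1}).
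\end{equation}
At its roots, $\rho-\pp=\pp\hat\qq$ and $\rho-\qq=\qq\hat\pp$. Hence
\[
\frac{\rho-\qq}{\rho-\pp}=\lambda,\qquad
\frac{\pp}{\rho-\pp}=\frac{\hat\pp}{1+\rho},\qquad
\frac{\qq}{\rho-\qq}=\frac{\hat\qq}{1+\rho}.
\]
In $v_n$, use column operations to replace the monomials $s^{b-1}$ (evaluated at $s=\pp_a,\qq_a$) by $s^{b-1}(\rho-s)^{p-1-b}$. The identities above then give $v_n\doteq\hat v_{n+1}$, and the formula for $R_i$ follows.

For $g_{p+1}=1$ and $\tilde g_{p+1}=t$, the solution of \eqref{eq:xy} is $x=u+T^pu^{-p}$, $y=T/u+tu^p$. So $c=1$ and $N=p^2-1$. The conditions for a double point $w=\lambda\bw$ are $\bw^{p+1}=T/(t\hat\pp)$ and $\bw^{p+1}=T^p\hat\qq$. Together they give \eqref{eq:char1} again, and $w^{p+1}=T/(t\hat\qq)=T^p\hat\pp$. The coordinates are distinct because $\hat\pp_a\sim\lambda_a$. The factorization used for Corollary~\ref{coro:pcon}, now with $(p+1)$-th roots of unity, gives $\tau_n\doteq\hat v_n\cdots\hat v_{n+p}$. This is the formula for $T_i$.
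\end{proof}

\subsection{The two-point function of general hypermaps with three parameters}\label{sec:ghyp}

Give a weight $t$ to each edge, $z$ to each light face and $\tilde z$ to each dark face. Then $g_k=z$, $\tilde g_k=\tilde z\,t^k$ and $d=\tilde d=1$. The computation of Section~\ref{sec:phyp}, done for both colours, gives
\[
x(u)=u+\frac{T}{1-U/u},\qquad y(u)=\frac Ru+\frac{\tilde T}{1-Vu},
\]
where
\[
\begin{gathered}
y(U)=1,\qquad -TUy'(U)=z,\qquad t\,x(1/V)=1,\qquad \tilde T\,x'(1/V)=\tilde z\,V,\\
R=1+\frac{T\tilde TUV}{(1-UV)^2}.
\end{gathered}
\]
The last equation is $\langle x,y\rangle=1$, the trace of \eqref{eq:comm}. These equations determine $T,U,\tilde T,V,R$ as power series in $t$ with constant terms $z,1,0,0,1$. There is one double point, with $w-U\sim zt$ and $1-V\bw\sim\tilde zt$. It solves
\[
(w-U)(\bw-U)=TU,\qquad R\,(1-Vw)(1-V\bw)=\tilde TV\,w\bw .
\]
Theorem~\ref{theo:rat} then gives
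\[
R_i=R\,\frac{(1-\beta\lambda^i)(1-\beta\lambda^{i+2})}{(1-\beta\lambda^{i+1})^2},\qquad
\lambda=\frac w\bw,\qquad \beta=\frac{(1-U/w)(1-V\bw)}{(1-U/\bw)(1-Vw)} .
\]
The case $z=1$ is in \cite[Section~4.2]{BFG}.

\section{The continuum two-point function of maps with large faces}\label{sec:stable}

\subsection{The scaling function}

Bipartite maps correspond to $\tilde g_2=1$ and $g_{2k}=q_k$, all other weights being zero. From now on the $q_k$ are nonnegative real numbers. We add a weight $t$ per unpointed vertex. By Euler's relation, this replaces $q_k$ by $q_kt^{k-1}$ and multiplies $R_i$ and $R$ by $t$. Equation \eqref{eq:xy} becomes
\[
f(R)=t,\qquad f(s)=s-\sum_{k\ge1}\binom{2k-1}{k}q_ks^k .
\]
We say that the weights have \emph{index} $\alpha\in(1,2]$ if $f'(R_c)=0$ for some $R_c>0$, and if $\chi(\delta)=f'(R_c(1-\delta))$ varies regularly with exponent $\alpha-1$ as $\delta\downarrow0$. The generic case is $\alpha=2$. The non-generic weights of \cite{LGM,CMR} have index $\alpha<2$.

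Let $\Gamma$ be the contour $s\mapsto s+\ii(1+|s|)/5$, $s\in\mathbb R$. Define
\begin{equation}\label{eq:cont}
\begin{split}
\Psi(k)&=\int_0^1\big(1+(1-s^2)k^2\big)^{\alpha-1}ds,\\
\Sigma(k)&=\frac1{\Psi(k)}\exp\bigg(\frac{2\ii k}{\pi}\int_0^\infty\frac{\log\Psi(s)}{k^2-s^2}\,ds\bigg),\qquad k\in\Gamma,\\
\cK(r)&=\frac1{2\pi}\int_\Gamma e^{\ii kr}\,\Sigma(k)\,dk,\qquad r>0 .
\end{split}
\end{equation}
Let $\cD_\alpha(r)$ be the Fredholm determinant
\begin{equation}\label{eq:D}
\cD_\alpha(r)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(r,\infty)^m}\det_{1\le a,b\le m}\cK(r_a+r_b)\ dr_1\cdots dr_m .
\end{equation}

\begin{theo}\label{theo:stable}
Consider weights of index $\alpha\in(1,2]$. For $\ell\ge2$, choose $t$ so that $R=R_c(1-\ell^{-2})$. For every $r>0$, the series \eqref{eq:D} converges to a positive number, and
\[
\lim_{\ell\to\infty}\ell^2\Big(1-\frac{R_{\lfloor r\ell\rfloor}}{R}\Big)=-2\,\frac{d^2}{dr^2}\log\cD_\alpha(r).
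\]
\end{theo}

\begin{rmk}
For $\alpha=2$ we have $\Psi(k)=1+k^2/k_0^2$ with $k_0=\sqrt{3/2}$. Then $\Sigma(k)=(k_0-\ii k)/(k_0+\ii k)$, $\cK(r)=2k_0e^{-k_0r}$ and $\cD_2(r)=1-e^{-2k_0r}$. The limit is $3/\sinh^2(k_0r)$, the known scaling function of quadrangulations \cite{GEOD}.
\end{rmk}

\subsection{The discrete determinant}

We first put \eqref{eq:main} in an analytic form. For $0<R<R_c$, let
\begin{equation}\label{eq:psi}
\psi(\theta)=\int_0^1f'\big(R(\cos^2\theta+s^2\sin^2\theta)\big)\,ds .
\end{equation}
This function is positive, analytic, even and $\pi$-periodic. It factors as $\psi(\theta)=\kappa\,\Delta(e^{\ii\theta})\Delta(e^{-\ii\theta})$, where $\Delta$ is even, analytic and zero-free on the closed unit disk, and $\Delta(0)=1$. Put
\begin{equation}\label{eq:phi}
\phi_m=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\ii m\theta}\,\frac{\kappa\,\Delta(e^{\ii\theta})^2}{\psi(\theta)}\,d\theta,\qquad
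D_n=\det\big(\delta_{jk}-\phi_{2(n+j+k)}\big)_{j,k\ge0}.
\end{equation}

\begin{claim}\label{claim:hankel}
For $0<R<R_c$ we have $R_i=R\,\tau_i\tau_{i+2}/\tau_{i+1}^2$, where $\tau_n=D_nD_{n+1}>0$.
\end{claim}

\begin{proof}
Since $y(u)=R/u+u$, we have $B_{kl}=\delta_{kl}R^{-k}/k$ and $F(u,v)=X(u,R/v)$. Rescale $u$ and $v$ by $\sqrt R$, which does not change $h_n$. We get
\[
F(u,v)=1-\sum_{j\ge1}a_j\sum_{i=1}^{2j-1}u^{-i}v^{2j-i},\qquad a_j=\sum_{k\ge j}\binom{2k-1}{k-j}q_kR^{k-1}.
\]
This was derived for $t=1$, but holds for all $t$ since the powers of $t$ cancel in $q_kR^{k-1}$. All the series converge absolutely, so the formula of Claim~\ref{claim:minors}, cleared of denominators, holds numerically.

We have $F(e^{\ii\theta},e^{\ii\theta})=\psi(\theta)$, because
\[
\sum_{j=1}^k\binom{2k-1}{k-j}\frac{\sin(2j-1)\theta}{\sin\theta}=k\binom{2k-1}{k}\int_0^1(\cos^2\theta+s^2\sin^2\theta)^{k-1}ds .
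\]
Indeed both sides satisfy $I_1=1$ and $I_{k+1}=4\cos^2\theta\,I_k+\binom{2k}{k}$, by Pascal's rule on the left and by integration by parts on the right. Reading off coefficients now gives $H_{mn}=\psi_{m-n}-\psi_{m+n}$ for $m,n\ge1$, where the $\psi_m$ are the Fourier coefficients of $\psi$.

This is the matrix of multiplication by $\psi$ in the basis $(\sin n\theta)_{n\ge1}$. Its inverse is therefore the positive definite matrix of multiplication by $1/\psi$. We multiply this inverse by $\kappa$ and by the triangular matrices of the proof of Theorem~\ref{theo:main}. With $u=e^{\ii\theta}$, the resulting entries are
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{\kappa}{\psi}\,u^m\Delta(u)\big(u^{-n}\Delta(1/u)-u^n\Delta(u)\big)\,d\theta=\delta_{mn}-\phi_{m+n}.
\]
The $\phi_m$ decay exponentially, so Jacobi's identity gives \eqref{eq:tauh} with $\tau_n=\det(\delta_{jk}-\phi_{j+k})_{j,k\ge n}>0$. As $\phi_m=0$ for odd $m$, this determinant splits into $D_nD_{n+1}$.
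\end{proof}

\subsection{Proof of Theorem~\ref{theo:stable}}

Put $\theta=k/\ell$, and let
\[
\Psi_\ell(k)=\frac{\psi(\theta)}{\chi(\ell^{-2})},\qquad \Sigma_\ell(k)=\frac{\kappa\,\Delta(e^{\ii\theta})^2}{\psi(\theta)} .
\]
Let $\Gamma_\ell$ be the part of $\Gamma$ where $|\re k|\le\pi\ell/2$. The letter $c$ now denotes positive absolute constants.

\begin{claim}\label{claim:bounds}
The function $\Sigma_\ell$ is analytic between the real axis and $\Gamma_\ell$. It satisfies $|\Sigma_\ell(k)|\le(2+|k|)^c$ on $\Gamma_\ell$, and converges to $\Sigma$ pointwise on $\Gamma$.
\end{claim}

\begin{proof}
Consider the region $|\re k|\le\pi\ell/2$, $|\im k|\le(1+|\re k|)/4$, and write $\theta=a+\ii b$. In this region $\sinh^2b\le(\ell^{-2}+a^2)/7\le\ell^{-2}/2+\sin^2a$, so that
\[
|\cos\theta|^2=\cos^2a+\sinh^2b\le1+\ell^{-2}/2 .
\]
The argument of $f'$ in \eqref{eq:psi} is $R_c\zeta$, with $\zeta=(1-\ell^{-2})(s^2+(1-s^2)\cos^2\theta)$. Hence
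\[
|\zeta|\le1-\ell^{-2}/2,\qquad |1-\zeta|\le c\,\ell^{-2}(1+|k|^2).
\]
Since $f'(R_c)=0$, we can write $f'(R_c\zeta)=\sum_j\pi_j(1-\zeta^j)$ with $\pi_j\ge0$. Its real part is at least $\chi(\ell^{-2}/2)$, which is at least $\chi(\ell^{-2})/2$ by concavity. For an upper bound we use $|1-\zeta^j|\le\min(2,j|1-\zeta|)$ and $1-(1-\ell^{-2})^j\ge\frac12\min(1,j\ell^{-2})$. Altogether, in this region,
\begin{equation}\label{eq:Psibounds}
\re\Psi_\ell(k)\ge1/2,\qquad |\Psi_\ell(k)|\le c\,(1+|k|^2).
\end{equation}
This proves the analyticity of $\Sigma_\ell$. Regular variation gives $\Psi_\ell(k)\to\Psi(k)$ for real $k$. Vitali's theorem extends this convergence to $|\im k|<(1+|\re k|)/4$, a domain which contains $\Gamma$.

The Schwarz integral formula in the variable $e^{2\ii\theta}$ reads
\[
\log\big(\kappa\,\Delta(e^{\ii\theta})^2\big)=\frac\ii\pi\int_{-\pi/2}^{\pi/2}\cot(\theta-\theta')\log\psi(\theta')\,d\theta',\qquad\im\theta>0 .
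\]
The kernel has total mass $1$ and $\psi$ is even, so
\[
\Sigma_\ell(k)=\frac1{\Psi_\ell(k)}\exp\bigg(\frac{\ii}{\pi\ell}\int_0^{\pi\ell/2}\frac{\sin(2k/\ell)\,\log\Psi_\ell(s)}{\sin((k-s)/\ell)\,\sin((k+s)/\ell)}\,ds\bigg).
\]
For $k\in\Gamma_\ell$, each sine in the denominator has modulus at least $c\,(|k|+s)/\ell$. If $s\le4|k|$, this follows from $\im k\ge|k|/6$. Otherwise, the real part of the argument has absolute value between $3s/(4\ell)$ and $5\pi/8$. By \eqref{eq:Psibounds}, the integrand divided by $\ell$ is thus at most $c\,|k|\log(2+s)/(|k|+s)^2$ in modulus. The integral of this bound over $s>0$ is at most $c\log(2+|k|)$. This gives the bound on $\Sigma_\ell$, and dominated convergence gives its limit.
\end{proof}

For even $m$, the integrand in \eqref{eq:phi} is $\pi$-periodic, and we may move one period to $\Gamma_\ell$:
\[
\phi_m=\frac2\ell\,\cK_\ell\Big(\frac m\ell\Big),\qquad \cK_\ell(r)=\frac1{2\pi}\int_{\Gamma_\ell}e^{\ii kr}\,\Sigma_\ell(k)\,dk .
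\]
Fix $r_0>0$. By Claim~\ref{claim:bounds}, $\cK_\ell\to\cK$ uniformly on $[r_0,\infty)$, and $\cK_\ell(r)=O(e^{-r/5})$ there, uniformly in $\ell$. The $m$-th term in the Fredholm expansion of $D_n$ is a Riemann sum of mesh $2/\ell$ for the $m$-th term of \eqref{eq:D}, with $\cK_\ell$ in place of $\cK$ and nodes $(n+2j)/\ell$, $j\ge0$. For $n\ge r_0\ell$, Hadamard's inequality bounds this term by $M^mm^{m/2}/m!$, with $M$ depending only on $r_0$. Therefore
\begin{equation}\label{eq:taulim}
\tau_n\longrightarrow\cD_\alpha(r)^2\qquad\text{when } \ell\to\infty \text{ and } n/\ell\to r>0 .
\end{equation}
The same bounds show that $\cD_\alpha$ is analytic in the sector $|\im r|<\re r/10$, and that $\cD_\alpha(r)\to1$ as $r\to+\infty$.

Now let $e_n=\log(R/R_n)=-\log\tau_n+2\log\tau_{n+1}-\log\tau_{n+2}$. By the definition of $R_n$, this sequence is nonnegative and nonincreasing. Thus $\log\tau_n$ is concave in $n$. As it tends to $0$, it is nondecreasing, and so is $\cD_\alpha^2$. A zero of $\cD_\alpha$ at some $r>0$ would force $\cD_\alpha=0$ on $(0,r]$, which analyticity forbids. Hence $\cD_\alpha>0$.

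Finally, monotonicity lets us differentiate \eqref{eq:taulim} twice. Put
\[
\mathcal E_m(n)=-\log\tau_n+2\log\tau_{n+m}-\log\tau_{n+2m}=\sum_{0\le j,j'<m}e_{n+j+j'} .
\]
Then $\mathcal E_m(n)\le m^2e_n\le\mathcal E_m(n-2m)$. Take $n=\lfloor r\ell\rfloor$ and $m=\lfloor\delta\ell\rfloor$ with $0<\delta<r/2$. Letting $\ell\to\infty$ and then $\delta\to0$, we obtain $\ell^2e_n\to-2(\log\cD_\alpha)''(r)$. Since $1-R_n/R=e_n+O(e_n^2)$, the theorem follows. \qed

\section{Conclusion}\label{sec:conc}

The two-point function of planar hypermaps is given, for all weights, by an explicit formula in the two series $x$ and $y$ that solve the enumeration problem without distances. We end with three questions that this work leaves open.

First, Theorem~\ref{theo:stable} is proved for bipartite maps only. Theorem~\ref{theo:main} provides a starting point for hypermaps with large faces of both colours, but we have not analysed the kernel \eqref{eq:K} near such critical points.

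Second, the limit in Theorem~\ref{theo:stable} is a Laplace transform with respect to the size of the map. We have not inverted it to obtain the distance distribution at a fixed size, and we do not know whether $\cD_\alpha$ has a simpler expression when $\alpha<2$.

Third, our proofs are algebraic. The exponential formula \eqref{eq:exp} has a bijective counterpart in \cite{AB25}, and it would be interesting to find one for Claim~\ref{claim:inverse}.

\begin{thebibliography}{99}

\bibitem{AB12} M.~Albenque and J.~Bouttier, \emph{Constellations and multicontinued fractions: application to Eulerian triangulations}, FPSAC 2012, arXiv:1112.6379.

\bibitem{AB25} M.~Albenque and J.~Bouttier, \emph{The slice decomposition of planar hypermaps}, arXiv:2509.06850.

\bibitem{AmBudd} J.~Ambj\o rn and T.~Budd, \emph{Trees and spatial topology change in causal dynamical triangulations}, J. Phys. A 46 (2013), 315201.

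\bibitem{BE} E.~Basor and T.~Ehrhardt, \emph{Determinant computations for some classes of Toeplitz--Hankel matrices}, Oper. Matrices 3 (2009), 167--186.

\bibitem{BEGO} M.~Berg\`ere, B.~Eynard, E.~Guitter and S.~Oukassi, \emph{Counting mobiles by integrable systems}, arXiv:2312.08196.

\bibitem{BO} A.~Borodin and A.~Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory 37 (2000), 386--396.

\bibitem{Bot} A.~B\"ottcher, \emph{On the determinant formulas by Borodin, Okounkov, Baik, Deift and Rains}, Oper. Theory Adv. Appl. 135 (2002), 91--99.

\bibitem{HDR} J.~Bouttier, \emph{Planar maps and random partitions}, habilitation thesis, arXiv:1912.06855.

\bibitem{GEOD} J.~Bouttier, P.~Di~Francesco and E.~Guitter, \emph{Geodesic distance in planar graphs}, Nuclear Phys. B 663 (2003), 535--567.

\bibitem{BDG04} J.~Bouttier, P.~Di~Francesco and E.~Guitter, \emph{Planar maps as labeled mobiles}, Electron. J. Combin. 11 (2004), R69.

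\bibitem{BFG} J.~Bouttier, \'E.~Fusy and E.~Guitter, \emph{On the two-point function of general planar maps and hypermaps}, Ann. Inst. Henri Poincar\'e D 1 (2014), 265--306, arXiv:1312.0502.

\bibitem{BG12} J.~Bouttier and E.~Guitter, \emph{Planar maps and continued fractions}, Comm. Math. Phys. 309 (2012), 623--662.

\bibitem{CMR} N.~Curien, G.~Miermont and A.~Riera, \emph{The scaling limit of planar maps with large faces}, arXiv:2501.18566.

\bibitem{DF} P.~Di~Francesco, \emph{Geodesic distance in planar graphs: an integrable approach}, Ramanujan J. 10 (2005), 153--186.

\bibitem{Eynard} B.~Eynard, \emph{Counting surfaces}, Birkh\"auser, 2016.

\bibitem{GC} J.~Geronimo and K.~Case, \emph{Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. 20 (1979), 299--310.

\bibitem{GP} B.~Gustafsson and M.~Putinar, \emph{Hyponormal quantization of planar domains}, Lecture Notes in Math. 2199, Springer, 2017.

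\bibitem{LGM} J.-F.~Le~Gall and G.~Miermont, \emph{Scaling limits of random planar maps with large faces}, Ann. Probab. 39 (2011), 1--69.

\end{thebibliography}

\end{document}
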